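\documentclass[aps,pra,onecolumn,notitlepage]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Sharp Limits on the Work and Efficiency of the Multi-Particle Quantum Szilard Engine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a Szilard engine whose working substance is an ideal gas of $N$ identical particles in an arbitrary static trap. The gas takes heat from a bath at temperature $T_1$, the demon is reset at $T_2<T_1$, and the feedback acts only on the position of the partition. We prove that (1) the work per cycle never exceeds $(T_1-T_2)\ln(2e)-T_2\ln(T_1/T_2)$, whatever the particle number, the statistics, the trap and the demon's errors, and the Carnot efficiency is possible only up to one bit of recorded information; (2) this limit, and the whole trade-off curve behind it, is approached by non-interacting bosons; (3) for every $N$, bosons in a one-dimensional triple well reach the Carnot efficiency exactly, with positive work; (4) with $k$ partitions the optimal work is $(T_1-T_2)[\frac{k-1}{2}\ln N+O(1)]$ for both Bose and Fermi gases, while for a classical gas it stays bounded in $N$.
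\end{abstract}

\maketitle

\section{\label{sec1}Introduction}

Maxwell's demon appears to defeat the second law by acting on what it knows about individual molecules. Szilard reduced the puzzle to one particle, one partition and one bit, from which the work $T\ln2$ is drawn in each cycle \cite{Szilard} (we set $k_B=1$). Landauer and Bennett located the compensating cost in the resetting of the demon's memory \cite{Landauer,Bennett}. If the memory is reset by a colder bath, the device becomes a heat engine with a well-defined work output and efficiency.

Kim \emph{et al.} extended the engine to $N$ quantum particles and found that its work depends on their statistics \cite{Kim}. Cai, Dong and Sun added a demon with errors and a reversible erasure \cite{Cai}. For a flat box they proved that the single-particle engine can attain the Carnot efficiency $\eta_C=1-T_2/T_1$. For $N>1$ they obtained the inequality $\eta\le\eta_C$, and traced the loss to the removal of the partition. The best removal position was later characterized in Ref.~\cite{Jeon}. Horowitz and Parrondo made multi-particle engines reversible by using repulsive interactions together with further controls, such as traps switched on after the measurement \cite{HP2}. With the partition as the only control, reversibility has been found in the zero-temperature limit for fermions \cite{Zhuang}; see also Ref.~\cite{Plesch}.

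A related question is how much work such an engine can deliver. For the classical ideal gas this was analyzed, for any number of partitions, by Song \emph{et al.} \cite{Song}. For quantum gases, Bengtsson \emph{et al.} computed about $1.12\,T\ln2$ for four attractive bosons in a flat box, and found by perturbation theory that the output keeps growing with $N$ \cite{Bengtsson}. To our knowledge, the only general upper limit available is the information bound, which allows $T\ln(N+1)$.

In this paper we determine the optimum over all traps and all demons. One purpose is to find the exact trade-off between the heat absorbed and the information recorded by an engine with one partition. The resulting ceiling is $\log_2(2e)\approx2.44$ bits per cycle. It covers all ideal gases, as well as the perturbative model of Ref.~\cite{Bengtsson}, and ideal bosons come arbitrarily close to it. A second purpose is to extend the exact Carnot cycle of Ref.~\cite{Cai} from one particle to any number. Finally, we find how the ceiling changes when partitions are added.

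Section~\ref{sec2} introduces the model, and Sec.~\ref{sec3} gives the heat and work of each step. The upper limits are derived in Sec.~\ref{sec4}. In Sec.~\ref{sec5} we construct the engines that reach them. Section~\ref{sec6} treats several partitions, and Sec.~\ref{sec7} concludes.

\section{\label{sec2}Szilard Engine in a General Trap}

The working substance consists of $N$ identical particles of mass $M$ in a bounded container with hard walls and a bounded static potential $V$. The dimension is arbitrary, and the container lies between the planes $x=0$ and $x=L$. A partition at position $l$ is a hard wall on the plane $x=l$. It separates a left compartment $\Omega^L_l$ from a right compartment $\Omega^R_l$.

Let $Z_n(\Omega)$ be the canonical partition function of $n$ particles in $\Omega$ at temperature $T_1=1/\beta_1$. In equilibrium, $n$ particles are found on the left with probability
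\begin{equation}
P_n(l)=\frac{Z_n(\Omega_l^L)\,Z_{N-n}(\Omega_l^R)}{\mathcal Z(l)},\qquad
\mathcal Z(l)=\sum_{n=0}^N Z_n(\Omega_l^L)\,Z_{N-n}(\Omega_l^R).
\label{P}
\end{equation}
We write $P(l)$ for the vector of these probabilities. The partition is inserted where both compartments have nonzero volume, so that all $P_n(l)>0$.

For one partition, the upper limits use a single property of the substance:
\begin{equation}
\text{if }\Omega\subset\Omega',\text{ then } Z_n(\Omega')/Z_n(\Omega)\text{ is nondecreasing in } n\text{ for }0\le n\le N.
\label{M}
\end{equation}
In words, adding a particle does not lower the pressure. Appendix~\ref{appA} proves Eq.~(\ref{M}) for ideal Bose, Fermi and classical gases, in every trap and at every temperature.

Some interacting gases also qualify. The perturbative model of Ref.~\cite{Bengtsson} assigns to $n$ bosons in a well of width $w$, with contact coupling $\lambda<0$, the single energy
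\[
E_n(w)=\frac{n\pi^2\hbar^2}{2Mw^2}+\frac{3\lambda n(n-1)}{4w}.
\]
The difference $E_{n+1}-E_n$ decreases with $w$ for all $w\le L$ and $n<N$ provided that $(N-1)|\lambda|\le2\pi^2\hbar^2/(3ML)$. Equation~(\ref{M}) therefore holds throughout the weak-coupling range in which that model applies.

Suppose the partition is moved from $l$ to $l'>l$. The left compartment grows and the right one shrinks. Applying Eq.~(\ref{M}) to both factors in Eq.~(\ref{P}) shows that
\begin{equation}
r(n)=P_n(l')/P_n(l)
\label{ratio}
\end{equation}
is nondecreasing in $n$. For $l'<l$ it is nonincreasing. The same is true if a compartment is closed completely, since $P(l')$ is then concentrated at $n=N$ or $n=0$.

The demon is a system with finitely many levels $|j\rangle$. It exchanges heat only with a sink at temperature $T_2$, where $0<T_2<T_1$. When the count is $n$, it ends the measurement in level $j$ with probability $K(j|n)$, and it then moves the partition to $l_j$. We allow any $K$. In the scheme of Ref.~\cite{Cai}, each $K(\cdot|n)$ is a permutation of the demon's initial populations.

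\section{\label{sec3}Thermodynamic Cycle}

The cycle has the five quasi-static steps of Ref.~\cite{Cai}. We collect the known expressions for their work and heat \cite{Kim,Cai,SU}. Below, $H$ is the Shannon entropy and $D$ is the relative entropy, both in nats.

\subsection*{Step 1: Insertion}

The partition is inserted isothermally at $l$. The work extracted is $T_1\ln[\mathcal Z(l)/\mathcal Z_0]$, where $\mathcal Z_0$ is the partition function of the undivided gas.

\subsection*{Step 2: Measurement}

The demon's populations change from their initial values $p$ to $K(\cdot|n)$, while the state of the gas at given $n$ is unchanged. By the Clausius inequality, the heat released to the sink is at least
\begin{equation}
T_2\Big[H(p)-\sum_nP_n(l)\,H\big(K(\cdot|n)\big)\Big].
\label{meas}
\end{equation}
This value can be attained. An adiabatic, an isothermal and a second adiabatic shift of the demon's levels convert any strictly positive populations reversibly into any others \cite{Cai}. Since $n$ is conserved, these shifts can be conditioned on $n$. If some entries of $K$ vanish, the value (\ref{meas}) is reached as a limit.

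\subsection*{Step 3: Controlled Expansion}

The partition moves isothermally to $l_j$ at fixed $n$. The work extracted is $T_1\ln[P_n(l_j)\mathcal Z(l_j)]-T_1\ln[P_n(l)\mathcal Z(l)]$.

\subsection*{Step 4: Removal}

A small opening lets the gas relax to $P(l_j)$ without work, and the partition is then withdrawn isothermally. The work extracted is $T_1\ln[\mathcal Z_0/\mathcal Z(l_j)]$. The gas is now back in its initial state and is uncorrelated with the demon.

\subsection*{Step 5: Erasure}

The populations $q_j=\sum_nP_n(l)K(j|n)$ are restored to $p$. The heat released is at least $T_2[H(q)-H(p)]$, with equality for the reversible scheme of Step 2.

\section{\label{sec4}Limits on Work and Efficiency}

Let $\langle\cdot\rangle$ denote the average with weights $P_n(l)K(j|n)$, and put $r_j(n)=P_n(l_j)/P_n(l)$. Adding the five steps gives the heat $Q_1$ absorbed from the hot bath and the heat $Q_2$ released to the sink:
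\begin{equation}
Q_1=T_1G,\quad G=\langle\ln r_j(n)\rangle;\qquad
Q_2\ge T_2I,\quad I=\Big\langle\ln\frac{K(j|n)}{q_j}\Big\rangle .
\label{GI}
\end{equation}
Here $I$ is the mutual information between the count and the record, and $Q_2=T_2I$ for a reversible demon. The net work is $W=Q_1-Q_2$ and the efficiency is $\eta=W/Q_1$. Optimizing $K$ is thus a rate--distortion problem, as in other two-temperature information engines \cite{Still}.

We first recall when the cycle is reversible. With $\pi_j(n)=P_n(l)K(j|n)/q_j$ one has
\begin{equation}
I-G=\sum_jq_j\,D\big(\pi_j\,\|\,P(l_j)\big)\ge0 .
\label{loss}
\end{equation}
A reversible demon therefore gives $\eta=\eta_C$ exactly when $I>0$ and $\pi_j=P(l_j)$ for all outcomes that occur. This is the feedback-reversibility condition of Ref.~\cite{HP1}. It requires
\begin{equation}
P(l)=\sum_jq_j\,P(l_j).
\label{mix}
\end{equation}
Conversely, any convex decomposition (\ref{mix}) defines a demon, $K(j|n)=q_jP_n(l_j)/P_n(l)$, for which
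\begin{equation}
G=I=\sum_jq_j\,D\big(P(l_j)\,\|\,P(l)\big).
\label{Imix}
\end{equation}

A classical ideal gas with $N\ge2$ cannot meet this condition in any trap. Its distributions $P(l_j)$ are binomial, with parameters $z_j$. The first two factorial moments of Eq.~(\ref{mix}) give $\sum_jq_jz_j^2=(\sum_jq_jz_j)^2$. All $z_j$ are then equal, and $I=0$.

We now derive the universal limit. Draw $\xi$ uniformly from $(0,1)$, independently of $n$ and $j$, and set
\begin{equation}
U=\sum_{m<n}P_m(l)+\xi P_n(l).
\label{U}
\end{equation}
Then $U$ is uniform on $(0,1)$, and $n=n(U)$ is a nondecreasing function of it. By the discussion of Eq.~(\ref{ratio}), each $f_j(u)=r_j(n(u))$ is a monotone probability density on $(0,1)$.

Fix $s\ge1$ and let $\omega(u)=s\,[\min(u,1-u)]^{s-1}$. If $f$ is a nonincreasing density and $F(u)=\int_0^uf$, then $uf(u)\le F(u)$. Hence, by a classical estimate for monotone functions \cite{HLP},
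\begin{equation}
\int_0^1f^s\omega\,du\le\int_0^1s\,f\,(uf)^{s-1}du\le\int_0^1s\,fF^{s-1}du=1 .
\label{hardy}
\end{equation}
Since $\omega(u)=\omega(1-u)$, the same bound holds for nondecreasing $f$. The joint density of $(U,j)$ is $K(j|n(u))$, so Jensen's inequality gives
\begin{equation}
\Big\langle\ln\frac{q_j\,f_j(U)^s\,\omega(U)}{K(j|n)}\Big\rangle
\le\ln\sum_jq_j\int_0^1f_j^s\,\omega\,du\le0 .
\end{equation}
Because $\int_0^1\ln\min(u,1-u)\,du=-\ln(2e)$, the left side equals $sG-I+\ln s-(s-1)\ln(2e)$. Writing $\theta=1/s$, we obtain
\begin{equation}
G\le\theta I+(1-\theta)\ln(2e)+\theta\ln\theta\qquad(0<\theta\le1).
\label{line}
\end{equation}
The best choice is $\theta=\min(1,2e^{-I})$. \emph{Every one-partition engine with the property (\ref{M}) thus obeys}
\begin{equation}
\frac{Q_1}{T_1}\le\Phi(I)\equiv
\begin{cases}
I,& I\le\ln2,\\
\ln(2e)-2e^{-I},& I\ge\ln2,
\end{cases}
\label{front}
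\end{equation}
\emph{and, on taking $\theta=T_2/T_1$ in Eq.~(\ref{line}),}
\begin{equation}
W\le(T_1-T_2)\ln(2e)-T_2\ln\frac{T_1}{T_2}.
\label{Wmax}
\end{equation}
Neither limit involves $N$, the trap or the statistics. In particular, the growth with $N$ in the perturbative model of Ref.~\cite{Bengtsson} must level off.

For $G>\ln2$, inverting Eq.~(\ref{front}) sharpens the Carnot inequality of Ref.~\cite{Cai} to
\begin{equation}
\eta\le1-\frac{T_2}{T_1}\,\frac1G\ln\frac{2}{\ln(2e)-G}<\eta_C .
\label{eta}
\end{equation}
An engine at the Carnot efficiency therefore records at most one bit and delivers at most $(T_1-T_2)\ln2$, however many particles it contains.

The constant $\ln(2e)$ has appeared in statistics. Chardon, Pathak and Zhivotovskiy show that the Cram\'er transform of a scalar random variable, evaluated at that variable, has mean at most $1+\ln2$, and that this is sharp \cite{CPZ}. Their inequality corresponds to $I\to\infty$ in Eq.~(\ref{front}) when the $P(l)$ form an exponential family. The count distributions of a trapped quantum gas generally do not.

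\section{\label{sec5}Low-Temperature Bose Engines That Reach the Limits}

All our constructions use spinless ideal particles in a planar rectangular container. We take $V=0$ in finitely many rectangular \emph{cells} with disjoint closures, and $V=h$ elsewhere. Every cell has height $a$. A \emph{base cell} has width $a$, and a \emph{gate cell} has width $3a/2$. A \emph{column} is a vertical stack of gate cells, all of which the partition cuts into left and right pieces.

As $h\to\infty$, the spectrum of a compartment tends to that of the cells and pieces it contains (Appendix~\ref{appA}). A piece of width $w$ has the levels $\epsilon(i^2a^2/w^2+i'^2)$, where $i,i'\ge1$ and $\epsilon=\pi^2\hbar^2/(2Ma^2)$. We measure energy from the ground level $2\epsilon$ of a base cell. The ground level of the piece then has the Boltzmann weight
\begin{equation}
y=\exp[\beta_1\epsilon(1-a^2/w^2)],
\label{y}
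\end{equation}
and for $w\le3a/2$ all its other levels lie at or above $7\epsilon/9$.

Now let $a\to0$ at fixed $T_1$, which is a low-temperature limit. The total weight of the excited levels vanishes, and so does $y$ for every piece with $w\le7a/8$. On the other hand, any prescribed $y>0$ is obtained with a width $w$ that tends to $a$.

For one partition we place, from left to right, a base cell, a column of $g$ gate cells, and another base cell. If the partition is inserted through the middle of the column, only the two base levels survive. For bosons, $P(l)$ then tends to the uniform distribution $\bar P_n=1/(N+1)$. If the partition is moved to the right until the left pieces have weight $y$, the left compartment has the generating function $\sum_nZ_nz^n=(1-z)^{-1}(1-yz)^{-g}$. The right compartment still has a single level. The count distribution tends to
\begin{equation}
P^+_n(y)\propto F_n(y)=\sum_{m=0}^n\binom{m+g-1}{m}y^m .
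\label{plus}
\end{equation}
The mirror position gives $P^-_n(y)=P^+_{N-n}(y)$. For $g=1$ the transverse direction can be dropped, and the trap is a one-dimensional triple well.

We call these distributions the limit model. For fixed $N$, $g$ and $K$, both $G$ and $I$ are continuous functions of the finitely many distributions involved. Their values in the limit model are therefore approached by actual engines with $a>0$ and $h<\infty$.

As an example, take $N=4$, $g=1$ and an error-free demon. For $n=4,3,2$ we choose $y\to\infty$, $y=3/2$ and $y=1/2$, which give $P_n^+=1$, $130/473$ and $28/129$. For $n=0,1$ we use the mirror positions. Then
\begin{equation}
G=\tfrac25\ln5+\tfrac25\ln\tfrac{650}{473}+\tfrac15\ln\tfrac{140}{129}>1.13\ln2 .
\end{equation}
Four ideal bosons in a triple well thus already exceed the value reported for four attractive bosons in a box \cite{Bengtsson}.

\subsection*{Saturation of the trade-off}

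We show that \emph{for any $I_*\ge0$, any accuracy $\alpha>0$ and all sufficiently large $N$, there is an ideal Bose engine with $I\le I_*+\alpha$ and $G\ge\Phi(I_*)-\alpha$.}

Take $g=N$ in the limit model, so that $U=(n+\xi)/(N+1)$. Given $0<t'<1$, choose $y$ with $y/(1-y)=1-t'$. Then $(1-y)^NF_n(y)$ is the probability that a sum of $N$ independent geometric variables, each of mean $1-t'$, is at most $n$. By the law of large numbers, this probability tends to $1$ if $n/N\to u>1-t'$, and to $0$ if $n/N\to u<1-t'$. Its average over $n$ tends to $t'$. Since $F_n$ increases with $n$, for every $t<t'$ we have
\begin{equation}
\min_{u\ge1-t}\ \frac{P^+_{n(u)}(y)}{\bar P_{n(u)}}\longrightarrow\frac1{t'}\qquad(N\to\infty).
\label{tail}
\end{equation}
Physically, the gate cells hold back a nearly definite number of bosons on one side, and the remainder are shared evenly between the two condensates. The mirror position does the same for $u\le t$.

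Next we specify the demon. Let $I_*>\ln2$ and $\theta=2e^{-I_*}$. Let the bit $B$ indicate whether $U>1/2$, and put $Y=-\ln[2\min(U,1-U)]$. Then $Y$ is exponential with mean $1$ and is independent of $B$. With an independent exponential variable $Y'$ of rate $1/\theta-1$, define
\begin{equation}
S=\max(0,\,Y-Y').
\end{equation}
This is the known optimal test channel for an exponential source with one-sided error \cite{Verdu,Si}.

For $v\ge0$ one has $\mathrm{Prob}(S>v)=(1-\theta)e^{-v}$, so $\langle S\rangle=1-\theta$. The error $Y-S=\min(Y,Y')$ is exponential with mean $\theta$. By the memoryless property it is independent of $S$. The mutual information of $Y$ and $S$ is then the difference of two differential entropies, $1-(1+\ln\theta)=-\ln\theta$. The pair $(B,S)$ therefore carries the information $\ln(2/\theta)=I_*$ about $U$.

The demon records $j=(B,S')$, where $S'$ is $S$ rounded down to a finite grid $\{0,\delta,\dots,m\delta\}$ with $\delta<\ln2$. This defines $K(j|n)$, and $I\le I_*$ by data processing. Since $S'\le Y$, the record guarantees that $U$ lies within $t=e^{-S'}/2$ of the end indicated by $B$. The demon chooses the partition position that belongs to $t'=e^\delta t$ on that side. There are finitely many records, so Eq.~(\ref{tail}) gives
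\begin{equation}
\liminf_{N\to\infty}G\ge\ln2+\langle S'\rangle-\delta .
\end{equation}
As $\delta\to0$ and $m\delta\to\infty$, the right side tends to $\ln2+1-\theta=\Phi(I_*)$.

For $I_*\le\ln2$, the demon records $B$ with probability $I_*/\ln2$ and acts as above with $S'=0$. Otherwise it records a blank and leaves the partition in place. Then $I\le I_*$ and $G$ approaches $I_*$. This proves the claim.

The choice $I_*=\ln(2T_1/T_2)$ shows that the right side of Eq.~(\ref{Wmax}) is the exact supremum of the work. An error-free demon that takes the best $l_j$ for each $n$ has at least as large a $G$. The supremum $T_1\ln(2e)$ at $T_2\to0$ therefore also applies to the original protocol of Ref.~\cite{Kim}.

\subsection*{Exact Carnot cycle for every particle number}

We now show that \emph{for every $N\ge1$ and $T_1>T_2>0$ there is a one-dimensional triple well with finite barriers, and a demon with at most $N+1$ levels, such that $N$ ideal bosons give}
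\begin{equation}
\eta=\eta_C,\qquad W>\frac{N}{6(N+2)}\,(T_1-T_2).
\label{exact}
\end{equation}
Here $\eta=\eta_C$ holds exactly, with all excited levels included.

We start from the limit model with $g=1$, where $F_n(y)=1+y+\dots+y^n$. The identity
\begin{equation}
F_n(y)+y^{N+1}F_{N-n}(1/y)=\sum_{m=0}^{N+1}y^m
\end{equation}
has a right side independent of $n$. Hence $\bar P$ lies strictly inside the segment joining $P^+(y)$ and $P^-(1/y)$.

Choose distinct positive numbers $y_1=1,y_2,\dots,y_N$. The differences between successive components of $P^+(y_i)-\bar P$ are proportional to $(y_i,y_i^2,\dots,y_i^N)$. By the Vandermonde determinant, the $N$ segments have linearly independent directions. The convex hull of their $2N$ end points therefore contains a ball of some radius $\rho>0$ about $\bar P$, within the $N$-dimensional hyperplane of normalized vectors.

For $y=1$ we have $\bar P=\frac12[P^+(1)+P^-(1)]$ and $P_n^\pm(1)/\bar P_n=1\pm v_n$, where $v_n=(2n-N)/(N+2)$. For $0<|v|<1$ one has $(1+v)\ln(1+v)+(1-v)\ln(1-v)>v^2$. It follows that
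\begin{equation}
I_0\equiv D\big(P^\pm(1)\,\|\,\bar P\big)>\frac12\sum_n\bar P_nv_n^2=\frac{N}{6(N+2)} .
\end{equation}
Fix $0<\alpha<1$ such that $(1-\alpha)I_0$ still exceeds the right side.

Now choose $a>0$ and $h<\infty$ so that $P(l)$ and the $2N$ distributions $P(l_j)$ are each within a distance $\delta$ of their limits. Comparing support functions shows that the convex hull of the $P(l_j)$ contains the ball of radius $\rho-\delta$ about $\bar P$. Let $l_\pm$ be the two positions with $y=1$, and define $\tilde P$ by
\begin{equation}
P(l)=\tfrac12(1-\alpha)\,[P(l_+)+P(l_-)]+\alpha\tilde P .
\end{equation}
Then $|\tilde P-\bar P|\le2\delta/\alpha$, so for small $\delta$ the vector $\tilde P$ lies in the convex hull. This gives an exact decomposition (\ref{mix}) with $q_\pm\ge(1-\alpha)/2$. By Eq.~(\ref{Imix}) and continuity, $G=I>N/[6(N+2)]$ once $\delta$ is small enough.

Finally, Eq.~(\ref{mix}) consists of $N+1$ linear equations for the weights $q_j\ge0$, and Eq.~(\ref{Imix}) is linear in these weights. Its maximum is attained at a vertex, where at most $N+1$ weights are nonzero. All the corresponding $K(j|n)$ are strictly positive, so Steps 2 and 5 can be performed reversibly. This proves Eq.~(\ref{exact}).

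The demon's errors are essential here. They are chosen so that, given the record, the gas is already in equilibrium at the position where the partition is removed.

\section{\label{sec6}Several Partitions with Different Quantum Statistics}

Consider $k$ parallel partitions that do not cross. They form $k+1$ compartments, and the count becomes a vector $\mathbf n$. Equations~(\ref{GI})--(\ref{Imix}) remain valid, and Eq.~(\ref{loss}) gives $W\le(T_1-T_2)G$.

For a classical ideal gas, $P(l)$ is a multinomial distribution $\mathrm{Mult}(\mathbf n;\mathbf z)$ with compartment probabilities $z_c$. Maximizing each ratio $r_j(\mathbf n)$ over all multinomials, and using $\ln v\le v-1$, we get
\begin{equation}
G\le\Big\langle\sum_cn_c\ln\frac{n_c}{Nz_c}\Big\rangle\le\Big\langle\sum_c\frac{(n_c-Nz_c)^2}{Nz_c}\Big\rangle=k .
\end{equation}
This is bounded in $N$, in agreement with Ref.~\cite{Song}. Quantum gases behave differently. \emph{For ideal Bose gases, and also for ideal Fermi gases, the supremum over traps and demons is}
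\begin{equation}
\sup W=(T_1-T_2)\Big[\frac{k-1}{2}\ln N+O(1)\Big],
\label{growth}
\end{equation}
\emph{where the remainder is bounded by a constant that depends only on $k$.} The upper limit is proved in Appendix~\ref{appB}. For $k=1$ the lower limit is trivial. For $k\ge2$ we construct engines that attain it at efficiencies arbitrarily close to $\eta_C$.

Place $k$ groups of cells from left to right. Each group consists of base cells followed by a column, and partition $c$ cuts column $c$. The right pieces will always have width at most $7a/8$, so they drop out as $a\to0$. Compartment $c\le k$ is then described by the base cells and left pieces of group $c$, and the last compartment is empty. In the actual engine the demon records a blank and does nothing if the last compartment is occupied. The probability of this event vanishes in the limit.

For bosons, each group has one base cell and $g$ gate cells. Central insertion gives the uniform distribution on the $\binom{N+k-1}{k-1}$ vectors $(n_1,\dots,n_k)$ with sum $N$. Given a positive probability vector $\mathbf z$, move the partitions so that the left pieces of column $c$ have weight $yz_c$. The count distribution is proportional to $\prod_cF_{n_c}(yz_c)$. It tends to $\mathrm{Mult}(\mathbf n;\mathbf z)$ as $y\to\infty$ and then $g\to\infty$.

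By Dirichlet's integral, the uniform distribution is the average of $\mathrm{Mult}(\cdot\,;\mathbf z)$ over uniformly distributed $\mathbf z$. By Carath\'eodory's theorem it is also a finite mixture of such distributions. The demon defined by this mixture gives, in the limit,
\begin{equation}
G=I=\ln\binom{N+k-1}{k-1}-\sum_jq_jH\big(\mathrm{Mult}(\cdot\,;\mathbf z_j)\big)\ge\frac{k-1}{2}\ln N-O(1).
\end{equation}
The last step uses $\binom{N+k-1}{k-1}\ge N^{k-1}/(k-1)!$ and the entropy estimate (\ref{entropy}).

For fermions we use the exclusion principle to fix the counts, a possibility suggested in Ref.~\cite{HP2}. Each group has $g\ge N$ base cells and a column of $N$ staggered gate cells. Their left edges are at $x_c+ib$, where $i=1,\dots,N$ and $b=a/(8N)$. Partition $c$ is inserted at $x_c+3a/4$, so that all pieces have width at most $7a/8$. The limiting count distribution is proportional to $\prod_c\binom g{n_c}$. As $g\to\infty$ it tends to the multinomial with all $z_c=1/k$.

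An error-free demon now moves partition $c$ to $x_c+a+(n_c+\frac12)b$. Exactly $n_c$ left pieces of column $c$ become wider than $a$. Compartment $c$ then has exactly $n_c$ levels below the base level, and there are $N$ such levels in total. As $a\to0$ the fermions fill precisely these levels, so the equilibrium probability of the observed $\mathbf n$ tends to $1$. Both $G$ and $I$ tend to the entropy of the initial multinomial. Its largest probability occurs where all $n_c\ge\lfloor N/k\rfloor$, and by Eq.~(\ref{stirling}) it is at most $ek^{k/2}N^{-(k-1)/2}$. Again $G=I\ge\frac{k-1}2\ln N-O(1)$ in the limit.

The two statistics reach the same coefficient in different ways. The bosonic engine narrows each count from a width of order $N$ to one of order $\sqrt N$. The fermionic engine narrows it from $\sqrt N$ to a single value.

\section{\label{sec7}Conclusion}

We have determined the optimal performance of the quasi-static Szilard engine over all ideal gases, traps and count measurements. With one partition, the trade-off between absorbed heat and recorded information is given by Eq.~(\ref{front}), and the supremum of the work by Eq.~(\ref{Wmax}). Non-interacting bosons approach both. The Carnot efficiency is restricted to one bit per cycle, and it is attained exactly for every particle number, which no classical ideal gas with $N\ge2$ can do. Each additional partition adds $\frac12(T_1-T_2)\ln N$ to the optimal work of a quantum gas, to leading order.

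The upper limits apply to the flat box of Ref.~\cite{Cai}, but the engines that reach them use shaped traps. We have not determined the best constant for the flat box, or for fermions with one partition. Strongly attractive gases need not satisfy Eq.~(\ref{M}) and are not covered.

\appendix

\section{\label{appA}Properties of the Partition Functions}

Let $x_\nu=e^{-\beta_1E_\nu}$ be the Boltzmann weights of the single-particle levels. The generating function $\sum_nZ_nz^n$ is $\prod_\nu(1-x_\nu z)^{-1}$ for bosons and $\prod_\nu(1+x_\nu z)$ for fermions. Convolution preserves log-concavity of nonnegative sequences without internal zeros \cite{Hoggar}. Hence, for any spectrum,
\begin{equation}
Z_n^2\ge Z_{n-1}Z_{n+1}.
\label{logc}
\end{equation}
For bosons, this inequality and the resulting growth of the occupation numbers with $n$ appear in Ref.~\cite{Suto}.

Fix a level of weight $x$. Let $\tilde Z_n$ be the partition function with this level deleted (fermions) or duplicated (bosons). The generating functions give $\partial Z_n/\partial x=\tilde Z_{n-1}$ and $Z_n=\tilde Z_n\pm x\tilde Z_{n-1}$, with the upper sign for fermions. Therefore
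\begin{equation}
\frac{\partial}{\partial x}\frac{Z_{n+1}}{Z_n}=\frac{\tilde Z_n^2-\tilde Z_{n-1}\tilde Z_{n+1}}{Z_n^2}\ge0 .
\end{equation}
By the min--max principle, enlarging a compartment lowers no Boltzmann weight. We raise the weights one at a time in a truncated spectrum, and then remove the truncation. This gives $Z_{n+1}(\Omega')/Z_n(\Omega')\ge Z_{n+1}(\Omega)/Z_n(\Omega)$, which is Eq.~(\ref{M}). For a classical gas the claim follows from $Z_n=Z_1^n/n!$.

We also need a variance bound for fermions. Take two levels with weights $x,x'$, and let $\hat Z_n$ refer to all the other levels. The covariance of the two occupation numbers has the sign of $xx'(\hat Z_N\hat Z_{N-2}-\hat Z_{N-1}^2)$, which is nonpositive by Eq.~(\ref{logc}). The number of particles in any compartment therefore satisfies
\begin{equation}
\mathrm{Var}\,n_c\le\langle n_c\rangle\le N .
\label{var}
\end{equation}

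Finally, we justify the limit $h\to\infty$ of Sec.~\ref{sec5}. Trial functions supported in the cells and pieces show that the $m$th eigenvalue of a compartment is at most the $m$th hard-wall eigenvalue of their union. The first $m$ eigenfunctions are therefore bounded in the Sobolev space $H^1$, and their squared norms outside the cells are $O(1/h)$. Along a subsequence they converge in $L^2$, and weakly in $H^1$, to orthonormal functions that vanish outside the pieces. Lower semicontinuity of the kinetic energy gives the reverse inequality in the limit. Every eigenvalue thus converges. So does every $Z_n$, because its terms are dominated by those at $h=0$.

\section{\label{appB}The Upper Limit for Several Partitions}

Compartment $c$ lies between partitions $c-1$ and $c$. Let $d_c=l'_c-l_c$ be the displacements of the partitions, with $d_0=d_{k+1}=0$. If some displacement is positive, take a maximal run $d_b,\dots,d_{b'-1}>0$. Compartment $b$ then grows and compartment $b'$ shrinks, in the sense of inclusion. The case of a negative displacement is the mirror image, and if nothing moves any pair will do. Every $l'$ thus has such an ordered pair $(b,b')$, out of $\kappa=k(k+1)$ possibilities.

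Let $\mathbf m$ be the counts in the other $k-1$ compartments, with marginal distribution $P_{\mathbf m}(l)$. Given $\mathbf m$, the sum $n_b+n_{b'}$ is fixed. By Eq.~(\ref{M}), the ratio of the conditional distributions of $n_b$ at $l'$ and at $l$ is nondecreasing. Its conditional mean at $l$ is $1$. It is therefore at most $B_{bb'}$, the reciprocal of the conditional probability at $l$ of a count at least as large as $n_b$. Hence
\begin{equation}
\frac{P_{\mathbf n}(l')}{P_{\mathbf n}(l)}\le\frac{P_{\mathbf m}(l')}{P_{\mathbf m}(l)}\,B_{bb'} .
\end{equation}
Since $\mathrm{Prob}(B_{bb'}>e^v)\le e^{-v}$, the union bound gives
\[
\big\langle\ln\max_{b,b'}B_{bb'}\big\rangle\le\int_0^\infty\min(1,\kappa e^{-v})\,dv=1+\ln\kappa .
\]

Suppose that we have probability distributions $R_{bb'}(\mathbf m)$ and a function $\Lambda(\mathbf n)$ such that
\begin{equation}
P_{\mathbf m}(l')\le R_{bb'}(\mathbf m)\,e^{\Lambda(\mathbf n)}\quad\text{for all }l'.
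\label{envelope}
\end{equation}
Each ratio $R_{bb'}(\mathbf m)/P_{\mathbf m}(l)$ has mean at most $1$. By Jensen's inequality, the logarithm of their maximum has mean at most $\ln\kappa$. For every demon we then have
\begin{equation}
G\le\langle\Lambda\rangle+1+2\ln\kappa .
\label{GL}
\end{equation}
It remains to find $\Lambda$ with $\langle\Lambda\rangle\le\frac{k-1}2\ln N+O(1)$.

For bosons, let $A=\sum_\nu x_\nu\zeta_\nu$, where the $\zeta_\nu$ are independent exponential variables of mean $1$. Then $\mathbb E\,e^{zA}=\prod_\nu(1-x_\nu z)^{-1}$ for small $z$, so $Z_n=\mathbb E A^n/n!$. With an independent $A_c$ for each compartment,
\[
P_{\mathbf n}(l')\propto\mathbb E\Big[\Big(\sum_cA_c\Big)^N\mathrm{Mult}(\mathbf n;\mathbf z)\Big],\qquad z_c=A_c\Big/\sum_{c'}A_{c'} .
\]
On merging compartments $b$ and $b'$, we see that $P_{\mathbf m}(l')$ is a mixture of multinomials with $k$ categories. Call their counts $m_1,\dots,m_k$. The inequalities $N!\le e\sqrt N(N/e)^N$ and $m!\ge\sqrt{m+1}\,(m/e)^m$ give
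\begin{equation}
\max_{\mathbf z}\mathrm{Mult}(m_1,\dots,m_k;\mathbf z)=\frac{N!}{N^N}\prod_{c=1}^k\frac{m_c^{m_c}}{m_c!}\le e\sqrt N\prod_{c=1}^k(m_c+1)^{-1/2}.
\label{stirling}
\end{equation}
Let $C$ be the sum of the left side over all counts, known in coding theory as the Shtarkov sum \cite{Shtarkov}. The largest count is at least $N/k$, and $\sum_{m=0}^N(m+1)^{-1/2}\le2\sqrt{N+1}$. Thus $C\le ek^{3/2}(2\sqrt{N+1})^{k-1}$. Equation~(\ref{envelope}) holds with $\Lambda=\ln C$ and with $R_{bb'}$ equal to the left side of Eq.~(\ref{stirling}) divided by $C$.

For fermions, let $R_c(n)\propto\exp(-|n-\langle n_c\rangle|/\sqrt N)$ on the integers. Its normalizing sum is at most $2/(1-e^{-1/\sqrt N})\le2+2\sqrt N$. Take $R_{bb'}=\prod_{c\ne b,b'}R_c(n_c)$ and
\begin{equation}
\Lambda(\mathbf n)=(k-1)\ln(2+2\sqrt N)+\sum_{c=1}^{k+1}\frac{|n_c-\langle n_c\rangle|}{\sqrt N}.
\end{equation}
Then $R_{bb'}e^\Lambda\ge1$, so Eq.~(\ref{envelope}) holds. By Eq.~(\ref{var}), $\langle\Lambda\rangle\le(k-1)\ln(2+2\sqrt N)+k+1$. For both statistics, Eq.~(\ref{GL}) now gives the upper limit in Eq.~(\ref{growth}).

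The same reference distributions bound the entropy of a multinomial with $k$ categories. It is determined by $k-1$ counts, each of variance at most $N$. Gibbs' inequality therefore yields
\begin{equation}
H\big(\mathrm{Mult}(\cdot\,;\mathbf z)\big)\le(k-1)\big[1+\ln(2+2\sqrt N)\big].
\label{entropy}
\end{equation}

\end{document}
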